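\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ep}{\epsilon}

\title{The directed landscape in the bulk of the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Last passage percolation across the Airy line ensemble underlies the construction of the directed landscape. We find the scaling limit of this last passage problem. After an explicit change of coordinates and centering, passage values between points in the bulk converge to the directed landscape. In fact, they agree up to a vanishing error with values of the landscape that generates the ensemble. We obtain the exact limit shape and Tracy--Widom fluctuations for passage from the $k$th line to the top line, over any time span of at least $k^{-1/4}$. We also show that the Airy sheet is a limit in probability of centered last passage values across the ensemble, and that the boundary of a geodesic watermelon converges to a cycloid.
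\end{abstract}

\section{Introduction}

The Airy line ensemble of Pr\"ahofer and Spohn \cite{PS} and Corwin and Hammond \cite{CH} is a scaling limit of last passage percolation. It is also an environment for last passage percolation in its own right. Dauvergne, Ortmann and Vir\'ag \cite{DOV} used it in this way to construct the Airy sheet and the directed landscape. The bulk estimates of Dauvergne and Vir\'ag \cite{DV} were developed to control one such last passage value to leading order. See Section \ref{s:related} for more background.

\subsection*{A brief description}

Let $\A_1>\A_2>\cdots$ be the \textbf{parabolic Airy line ensemble}, so that $\A(z)+z^2$ is stationary. For $z\le y$ and $k\ge j$, the \textbf{last passage value} across $\A$ is
\begin{equation}\label{E:lp}
\A[(z,k)\to(y,j)]=\max_{z=t_k\le \dots\le t_{j-1}=y}\ \sum_{i=j}^k\big(\A_i(t_{i-1})-\A_i(t_i)\big).
\end{equation}
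The environment here is far from independent. Each line is confined by its neighbours, the spacing changes with depth, and correlations decay slowly. The determinantal formula for $\A$ says nothing directly about \eqref{E:lp}. It was shown in \cite{DOV}, using \cite{DV}, that for fixed $T>0$,
\begin{equation}\label{E:old}
\A[(0,k)\to(T,1)]=2\sqrt{2kT}+o(\sqrt k).
\end{equation}
Our aim is to identify the limit shape, the fluctuations, and the joint scaling limit of \eqref{E:lp}.

The answer involves the \textbf{directed landscape} $\cL(x,s;y,t)$. Let $\cL(\mathbf x;\mathbf y)$ be the maximal total length of disjoint paths in $\cL$ from the points $\mathbf x$ at time $0$ to the points $\mathbf y$ at time $1$, and write $z^k$ for $k$ copies of $z$. Dauvergne and Zhang \cite{DZ} showed that
\begin{equation}\label{E:coupling}
\A_1(z)+\dots+\A_k(z)=\cL(0^k;z^k)
\end{equation}
defines a parabolic Airy line ensemble. We always couple $\A$ and $\cL$ in this way.

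\subsection*{The scaling limit}

Let $p=p_k=(3\pi k/2)^{1/3}$, so that $\A_k(0)\approx-p^2$. Define
\begin{equation}\label{E:g}
g_k(z)=\frac{(p^2+z^2)\arg(z+\mathrm{i}p)-pz}{\pi},\qquad z\in\R,
\end{equation}
with the argument in $(0,\pi)$. To a point $P=(z,k)$ of the ensemble we attach a number $g(P)$ and a point $\hat P$ of the half-strip $(0,\infty)\times(0,1)$:
\begin{equation}\label{E:hat}
g(P)=g_k(z),\qquad \hat P=(x_P,s_P)=\Big(z-\tfrac12g_k'(z),\ 1-\tfrac12g_k''(z)\Big).
\end{equation}
If $k$ is treated as a positive real variable, then $P\mapsto\hat P$ is a bijection onto the half-strip. Our main result says that this map turns last passage across $\A$ into the directed landscape.

\begin{theorem}\label{T:bulk}
Fix $a,b\in\R$ and $0<s<t<1$. For $N\in\N$, let $P=P_N$ and $Q=Q_N$ be points of $\R\times\N$ with $\hat P=(N+a,s)+o(1)$ and $\hat Q=(N+b,t)+o(1)$. Then as $N\to\infty$,
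\[
\A[P\to Q]-g(P)+g(Q)-\cL(N+a,s;N+b,t)\to0\qquad\text{in probability.}
\]
\end{theorem}

Such points always exist, and they lie on lines with index of order $N^3$. Since $\cL$ is translation invariant in law, the centered last passage values across $\A$ converge in finite dimensional distributions to the directed landscape on $\R\times(0,1)$.

For passage to the top line we prove a statement that covers a much wider range of scales.

\begin{theorem}\label{T:edge}
Consider any sequence of points $P=(z,k)$ with $k\to\infty$ and $z\le k^{5/8}$. Let $\sigma=(1-s_P)^{1/3}$. Then for every $L>0$,
\[
\sup_{|y-x_P|\le L\sigma^2}\ \frac{\big|\A[P\to(y,1)]-g(P)-\cL(\hat P;y,1)\big|}{\sigma}\to0\qquad\text{in probability.}
\]
\end{theorem}

\subsection*{Tracy--Widom fluctuations and the Airy sheet}

Theorem \ref{T:edge} gives the sharp form of \eqref{E:old}. Let $\chi$ be a GUE Tracy--Widom random variable.

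\begin{corollary}\label{C:TW}
Let $T=T_k\ge k^{-1/4}$. Set $\Phi_k(T)=\min_z\,(g_k(z)+2zT)$, and let $\sigma^3=g_k''(z)/2$ at the minimizer. Then as $k\to\infty$,
\[
\sigma^{-1}\big(\A[(0,k)\to(T,1)]-\Phi_k(T)\big)\to\chi\qquad\text{in distribution.}
\]
For fixed $T$ we have $\sigma\sim\sqrt{2T}\,k^{-1/6}$ and
\begin{equation}\label{E:expansion}
\Phi_k(T)=\sqrt{2kT}\,\Big(2-\frac\kappa5-\frac{3\kappa^2}{700}\Big)+O(k^{-1/2}),\qquad \kappa=\frac{3\pi T}{p_k}.
\end{equation}
\end{corollary}

For fixed $T$ the fluctuations are therefore those of last passage across $k$ independent Brownian motions of variance $2$. The centering is different: the true error in \eqref{E:old} is of order $k^{1/6}$.

In \cite{DOV}, only differences of Airy sheet values are expressed as limits of last passage values across $\A$. It was conjectured there that the values themselves are such limits after a deterministic centering.

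\begin{corollary}\label{C:sheet}
Fix $x>0$ and let $P_k=(-\sqrt{k/(2x)},k)$. Then
\[
\A[P_k\to(y,1)]-g(P_k)\to\cL(x,0;y,1)
\]
in probability, uniformly for $y$ in compact sets.
\end{corollary}

This proves the conjecture in the sense of convergence in probability and identifies the centering. We do not prove almost sure convergence.

\subsection*{The shape of geodesic watermelons}

The $k$ disjoint paths that attain $\cL(0^k;z^k)$ form a \textbf{$k$-watermelon to $z$}. Let $w:[0,1]\to\R$ be the cycloid traced by a circle of circumference $1$:
\[
w\Big(\frac{\phi-\sin\phi\cos\phi}{\pi}\Big)=\frac{\sin^2\phi}{\pi},\qquad \phi\in[0,\pi].
\]

\begin{theorem}\label{T:cycloid}
Let $\rho_k$ be the rightmost path of the $k$-watermelon to $0$. Then $\rho_k/p_k\to w$ uniformly on $[0,1]$, in probability.
\end{theorem}

This picture explains the map \eqref{E:hat}. The value $\A[(z,k)\to(y,1)]$ is the change in optimal length when the rightmost endpoint of the $k$-watermelon is moved from $z$ to $y$. The rightmost path then peels off the watermelon along a tangent line. The point $\hat P$ is where this tangent is vertical, and after that point the path is a free geodesic.

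The difficulty is to show that the rest of the watermelon contributes only the deterministic amount $g(P)$, although its length is of order $k^{5/3}$. We do this by identifying a stationary last passage problem across nonintersecting Brownian motions with a rank one perturbation of a matrix. The FKG inequality bounds the exponential moments of this quantity in terms of its conditional mean, which we can compute. The resulting bound has the same constant $4/3$ in the exponent as the Tracy--Widom tail. Together with the value of the mean, this rules out any additional randomness.

\subsection{Related work}\label{s:related}

The estimate \eqref{E:old} rests on the bridge representation of \cite{DV}. Wu \cite{Wu} later obtained a modulus of continuity that is uniform over all Airy lines. Tassopoulos and Sarkar \cite{TS} used it to prove sub-Gaussian upper tail bounds for \eqref{E:lp} in their study of semi-infinite geodesics in $\A$. Dauvergne and Syed \cite{DS} found a new representation of the Airy sheet through paths in $\A$. To our knowledge, neither the limit shape nor the limiting fluctuations of \eqref{E:lp} were known.

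The closest earlier result is due to Dauvergne and Vir\'ag \cite{DV3}. They showed that multi-path Busemann functions of $\cL$ yield independent Brownian motions, and that last passage across these converges to $\cL$ itself. In that setting the limit law is available in advance from \cite{DOV}. Here it has to be found. The exponent $1/3$ in Theorem \ref{T:cycloid} was established for lattice models by Basu, Ganguly, Hammond and Hegde \cite{BGHH}.

Several of our tools have a history. Moving one endpoint of a family of paths to locate its boundary is the tangent method of Colomo and Sportiello \cite{CS}. The link between adding a column in last passage percolation and rank one perturbations appears in Forrester and Rains \cite{FR}. Proposition \ref{P:mgf} is an inequality version, for a dependent environment, of an identity of Rains \cite{Rains}. Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} showed how to obtain sharp tail bounds from that identity.

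\subsection*{Organization of the paper}

Section \ref{S:prelim} collects background. In Section \ref{S:stat} we solve the stationary problem, and in Section \ref{S:mean} we compute its mean and deduce bounds on last passage values. Theorem \ref{T:edge} and both corollaries are proven in Section \ref{S:edge}. Section \ref{S:cycloid} contains the proof of Theorem \ref{T:cycloid}, and Section \ref{S:bulk} contains the proof of Theorem \ref{T:bulk}.

\section{Preliminaries}\label{S:prelim}

All Brownian motions have variance $2$, and $\beta$ is a two-sided Brownian motion independent of everything else. The letter $C$ denotes a universal constant whose value is not fixed. An event holds \textbf{with high probability} if its probability tends to $1$.

\subsection*{The directed landscape}

We use the following facts from \cite{DOV}. The function $\cL$ is continuous, satisfies the metric composition law, and has independent increments over disjoint time intervals. Its law is invariant under translations and under the scaling $\sigma^{-1}\cL(\sigma^2x,\sigma^3s;\sigma^2y,\sigma^3t)$. It is also invariant under the time reversal $\cL(y,1-t;x,1-s)$, see \cite{DOV,DV2}. The value $\cL(x,s;y,t)$ has the law of $(t-s)^{1/3}\chi-(x-y)^2/(t-s)$, and by \cite{TW},
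\begin{equation}\label{E:TWtail}
\p(\chi>r)=\exp\big(-\tfrac43r^{3/2}+O(\log r)\big)\qquad\text{as }r\to\infty.
\end{equation}
By \cite[Corollary 10.7]{DOV}, there is a finite random variable $\fC$ such that
\begin{equation}\label{E:shape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\fC\log^2(2+|x|+|y|)\qquad\text{for all }x,y\in\R,\ 0\le s<t\le1.
\end{equation}
The Baik--Rains distribution has mean zero \cite{BR}. By its variational description \cite{CFS}, this says that
\begin{equation}\label{E:BR}
\E\max_{y\in\R}\big(\cL(0,0;y,1)+\beta(y)\big)=0.
\end{equation}

The \textbf{length} $\|\gamma\|$ of a continuous path $\gamma$ is the infimum of $\sum_i\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i)$ over partitions of its domain. A path of maximal length between its endpoints is a \textbf{geodesic}. By \eqref{E:shape}, a path in $\R\times[0,1]$ from $(x,s)$ to $(y,t)$ whose length is within $H$ of the maximum stays within distance $O(\log(2+|x|+|y|))$ of the straight segment. The implied constant depends only on $\fC$ and $H$. Applying the quadrangle inequality for $\cL$ on each interval of a partition gives
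\begin{equation}\label{E:minmax}
\|\gamma\wedge\gamma'\|+\|\gamma\vee\gamma'\|\ge\|\gamma\|+\|\gamma'\|.
\end{equation}

\subsection*{Disjoint optimizers}

The value $\cL(\mathbf x;\mathbf y)$ is the supremum of $\sum_i\|\rho_i\|$ over paths $\rho_i$ from $(x_i,0)$ to $(y_i,1)$ with $\rho_1<\dots<\rho_k$ on $(0,1)$. By \cite{DZ}, it is continuous and satisfies metric composition. Almost surely it is attained for all endpoints, and for fixed endpoints the \textbf{optimizer} is almost surely unique.

Suppose that $\rho,\rho'$ are optimizers, possibly padded with constant paths at $\pm\infty$ so that they have the same size. If the coordinatewise minimum and maximum have the same two sets of endpoints as $\rho$ and $\rho'$, then they are also optimizers, by \eqref{E:minmax}. We call this operation \textbf{sorting}.

For $P=(z,k)$, $y\ge z$ and $x\ge0$, define
\begin{equation}\label{E:FG}
F_P(y)=\cL(0^k;z^{k-1},y)-\cL(0^k;z^k),\qquad G_P(x)=\cL(0^{k-1},x;z^k)-\cL(0^{k-1};z^{k-1}).
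\end{equation}
When $P$ is understood, an optimizer for $\cL(0^k;z^{k-1},y)$ is called a \textbf{$y$-optimizer}.

\begin{lemma}\label{L:sort}
Let $\rho$ be a $y$-optimizer.
\begin{enumerate}[label=(\roman*),nosep]
\item There are a $k$-watermelon and a $(k-1)$-watermelon to $z$ that lie weakly to the left of $\rho_k$. For every $y'\ge z$ there is a $y'$-optimizer whose first $k-1$ paths lie weakly to the left of $\rho_k$.
\item For $y'>y$ and $r\in(0,1)$,
\[
F_P(y')-F_P(y)\ge\cL(\rho_k(r),r;y',1)-\cL(\rho_k(r),r;y,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), sort $\rho$ with $\rho'$ if $\rho'$ is a $k$-watermelon, and with $(-\infty,\rho')$ if it is a $(k-1)$-watermelon. If $\rho'$ is a $y'$-optimizer, sort $(\rho,\infty)$ with $(-\infty,\rho')$. In each case the minimum has the required property.

For (ii), let $\gamma$ be a geodesic from $(\rho_k(r),r)$ to $(y',1)$. Replacing $\rho_k$ by $\rho_k\vee\gamma$ on $[r,1]$ keeps the paths disjoint, and $\rho_k\wedge\gamma$ is a path from $(\rho_k(r),r)$ to $(y,1)$. Now use \eqref{E:minmax}.
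\end{proof}

\subsection*{Brownian last passage percolation}

Let $B=(B_1,\dots,B_n)$ be continuous functions on $[0,\infty)$ that vanish at $0$. Last passage across $B$ is defined as in \eqref{E:lp}. Write $B[\mathbf x\to\mathbf y]$ for the maximal total weight of disjoint paths from the points $(x_i,n)$ to the points $(y_i,1)$. The \textbf{melon} $W_1\ge\dots\ge W_n$ of $B$ is given by $W_1(z)+\dots+W_k(z)=B[0^k\to z^k]$. It satisfies the isometry $W[\mathbf x\to\mathbf y]=B[\mathbf x\to\mathbf y]$, see \cite[Proposition 4.1]{DOV}. For $0\le x\le z\le y$, this gives
\begin{equation}\label{E:iso}
\begin{split}
W[(z,k)\to(y,1)]&=B[0^k\to(z^{k-1},y)]-B[0^k\to z^k],\\
W[(x,n)\to(z,k)]&=B[(0^{k-1},x)\to z^k]-B[0^{k-1}\to z^{k-1}].
\end{split}
\end{equation}
Indeed, a path in $W$ from $(0,n)$ to $(r,j)$ has weight at most $W_j(r)$. So the paths that start at $0$ may be taken to follow the top lines until time $z$.

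Now let the $B_i$ be independent Brownian motions. Then $W$ is a Dyson's Brownian motion \cite{OY2}. Set $\nu=n^{1/3}$ and
\[
\A^n_j(y)=W_j(\nu/2+y)-2\nu^2-2\nu y.
\]
Identify $(x,s)$ with the time $s\nu/2+x$ on the line nearest to $(1-s)n$. After centering, the multi-path last passage values of $B$ converge in law, uniformly on compact sets, to those of $\cL$ \cite{DOV,DZ}. Jointly with this, $\A^n\to\A$. Passing to the limit in \eqref{E:iso} gives
\begin{equation}\label{E:F=A}
\A[P\to(y,1)]=F_P(y).
\end{equation}
Stationarity of $\A(z)+z^2$ implies that, as processes in $y\ge0$,
\begin{equation}\label{E:shear}
F_{(z,k)}(z+y)\stackrel d=F_{(0,k)}(y)-2zy.
\end{equation}

\begin{lemma}\label{L:decouple}
Consider the restrictions of $\cL$ to pairs of points in $(-\infty,-R]\times[0,1]$ and to pairs of points in $[R,\infty)\times[0,1]$. The total variation distance between their joint law and the product of their laws tends to $0$ as $R\to\infty$.
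\end{lemma}

\begin{proof}
In the Brownian model, consider the event that the rescaled geodesic from $(R/2,0)$ to $(R/2,1)$ stays in $(1,R)$, and the one from $(-R/2,0)$ to $(-R/2,1)$ stays in $(-R,-1)$. On this event, by ordering of geodesics, the two restrictions can be computed using only paths to the right and to the left of $0$, respectively. These paths use disjoint sets of Brownian increments. By convergence of geodesics \cite{DOV}, the probability of the event tends to $1$ as $n\to\infty$ and then $R\to\infty$. Finally, total variation distance is lower semicontinuous under weak convergence.
\end{proof}

\subsection*{The function $g_k$}

With $\phi=\arg(z+\mathrm ip)$ we have $\partial_z\phi=-p^{-1}\sin^2\phi$, and
\begin{equation}\label{E:gder}
-\frac{g_k'(z)}2=\frac{p(1-\phi\cot\phi)}\pi,\qquad \frac{g_k''(z)}2=\frac{\phi-\sin\phi\cos\phi}{\pi},\qquad \frac{g_k'''(z)}2=-\frac{2\sin^4\phi}{\pi p}.
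\end{equation}
Set $T=-g_k'(z)/2$ and $\sigma^3=g_k''(z)/2$. Then $\sigma$ is comparable to $\phi$, and $T/\sigma^2\ge p/C$. Since $|\partial_z(1/\phi)|\le1/p$, changing $z$ by $O(1/\sigma)$ changes $\phi$ by a factor of $1+O(1/p)$. So for $v$ in a compact set, uniformly in $z$ as $k\to\infty$,
\begin{equation}\label{E:taylor}
g_k(z+v/\sigma)=g_k(z)-2Tv/\sigma+\sigma v^2+O(\sigma/p).
\end{equation}
We also have
\begin{equation}\label{E:gsym}
g_k(z)+g_k(-z)=p^2+z^2,\qquad g_k(z)=\frac kz\Big(1-\frac{p^2}{5z^2}+\frac{3p^4}{35z^4}-\cdots\Big)\quad\text{for }z>p.
\end{equation}
In terms of $\psi=\pi-\phi$, the map \eqref{E:hat} is described by
\[
s_P=\frac{\psi-\sin\psi\cos\psi}\pi,\qquad p=\frac{\pi x_P}{1-\psi\cot\psi},\qquad z=\frac{\pi x_P}{\psi-\tan\psi}.
\]
For fixed $x_P$, the first and third expressions increase with $\psi$ and the second decreases. Hence the points $P=(z,k)$ and $Q=(z',k')$ in Theorem \ref{T:bulk} exist, and they satisfy $z<z'$ and $k>k'$ for large $N$.

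\section{A stationary last passage problem}\label{S:stat}

In this section $n$ is fixed. Let $\lambda=\A^n(0)$ and $F^n_k(y)=\A^n[(0,k)\to(y,1)]$. For $\zeta>-\nu$ and $k\le n$, define
\[
M_k(\zeta)=\sup_{y\ge0}\big(F^n_k(y)+\beta(y)-2\zeta y\big),\qquad m_k(\zeta)=\E[M_k(\zeta)\mid\lambda].
\]
Write $\Delta(\lambda)=\prod_{i<j}(\lambda_i-\lambda_j)$ and $\lambda_0=\infty$.

\begin{prop}\label{P:rankone}
Let $c=\nu+\zeta$, and define $\mu\in\R^n$ by $M_k(\zeta)=\sum_{j\le k}(\mu_j-\lambda_j)$ for $k\le n$. Given $\lambda$, the vector $\mu$ has density
\begin{equation}\label{E:density}
c^n\,\frac{\Delta(\mu)}{\Delta(\lambda)}\exp\Big(-c\sum_{j=1}^n(\mu_j-\lambda_j)\Big)\qquad\text{on }\prod_{j=1}^n(\lambda_j,\lambda_{j-1}).
\end{equation}
Equivalently, for independent mean one exponential random variables $E_j$, independent of $\lambda$,
\begin{equation}\label{E:secular}
\prod_{j=1}^n\frac{u-\mu_j}{u-\lambda_j}=1-\frac1c\sum_{j=1}^n\frac{E_j}{u-\lambda_j},\qquad u\in\mathbb C\setminus\R.
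\end{equation}
\end{prop}

\begin{proof}
Let $t=\nu/2$, and define $e_1,\dots,e_n$ by
\[
e_1+\dots+e_l=\sup_{y\ge0}\big(B[(t,l)\to(t+y,1)]+\beta(y)-2cy\big).
\]
By the Brownian Burke theorem of O'Connell and Yor \cite{OY1}, the $e_l$ are independent exponential random variables of rate $c$. They are independent of $B|_{[0,t]}$. Let $H_{k,l}$ be the maximal weight in $B$ of $k$ disjoint paths from $(0,n)$, where the first $k-1$ end at $(t,1)$ and the last ends at $(t,l)$. Splitting the last path in \eqref{E:iso} at time $t$ gives
\begin{equation}\label{E:column}
W_1(t)+\dots+W_k(t)+M_k(\zeta)=\max_l\,(H_{k,l}+e_1+\dots+e_l).
\end{equation}
The right hand side is the $k$-path last passage value after a column with weights $e_l$ is appended to $B|_{[0,t]}$.

To find its law, take an array with $n$ rows of i.i.d.\ geometric weights, and append a column of geometric weights with parameter $q$. By Greene's theorem, the sum of the first $k$ parts of the RSK shape is the maximal weight of $k$ disjoint lattice paths. These paths may be taken to end in the last $k$ cells of the top row. Then only the last path visits the last column, as in \eqref{E:column}. If $\tilde\lambda$ and $\tilde\mu$ are the shapes before and after the column is appended, then by the RSK correspondence
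\[
\p(\tilde\mu\mid\tilde\lambda)=(1-q)^nq^{|\tilde\mu|-|\tilde\lambda|}\,\frac{s_{\tilde\mu}(1,\dots,1)}{s_{\tilde\lambda}(1,\dots,1)}
\]
for interlacing pairs. Rescale the array so that its centered partial sums converge to $B|_{[0,t]}$, and let $q\to1$ so that the last column converges to $(e_l)$. Donsker's theorem and the Weyl dimension formula give \eqref{E:density}.

The residues $a_j$ defined by $\prod_j(u-\mu_j)/(u-\lambda_j)=1-\sum_ja_j/(u-\lambda_j)$ map the box in \eqref{E:density} bijectively onto $(0,\infty)^n$. They satisfy $\sum_ja_j=\sum_j(\mu_j-\lambda_j)$ and $\partial a_j/\partial\mu_i=a_j/(\mu_i-\lambda_j)$. By the Cauchy determinant, the Jacobian is $\Delta(\mu)/\Delta(\lambda)$ in absolute value. This gives \eqref{E:secular}.
\end{proof}

For $b<a$, let $\Lambda_{a,b}(y)=\max(2ay,2by)$.

\begin{prop}\label{P:mgf}
For $-\nu<b<a$ and $T\ge0$,
\[
\E\Big[\exp\Big((a-b)\sup_{y\ge0}\big(F^n_k(y)-\Lambda_{a,b}(y-T)\big)\Big)\,\Big|\,\lambda\Big]\le\exp\int_b^a\big(m_k(\zeta)+2\zeta T\big)\,d\zeta .
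\]
\end{prop}

\begin{proof}
We condition on $\lambda$ throughout, and set $\theta=a-b$. Write $M=\sum_{j\le k}(\mu_j-\lambda_j)$ and $M'=\sum_{j>k}(\mu_j-\lambda_j)$. Let $\E_{\zeta,\zeta'}$ be the expectation for the density proportional to $\Delta(\mu)e^{-(\nu+\zeta)M-(\nu+\zeta')M'}$ on the box in \eqref{E:density}. The mixed partial derivatives of $\log\Delta$ are positive and the domain is a product of intervals, so these measures satisfy the FKG inequality \cite{KR}.

For $\zeta\le a$, the expectation $\E_{\zeta,a}$ is obtained from $\E_{\zeta,\zeta}$ by tilting with a decreasing function of $\mu$. Hence $\E_{\zeta,a}M\le\E_{\zeta,\zeta}M=m_k(\zeta)$, and
\begin{equation}\label{E:FKG}
\log\E e^{\theta M_k(a)}=\int_b^a\E_{\zeta,a}M\,d\zeta\le\int_b^am_k(\zeta)\,d\zeta.
\end{equation}
Next, write
\[
M_k(a)=\beta(T)-2aT+\sup_{y\ge0}\big(F^n_k(y)+\beta(y)-\beta(T)-2a(y-T)\big).
\]
The factor $e^{\theta\beta(T)-\theta^2T}$ adds a drift of $2\theta$ to $\beta$ on $[0,T]$. Since $2a\theta-\theta^2=a^2-b^2$, we get
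\[
\E e^{\theta M_k(a)}=e^{-(a^2-b^2)T}\,\E\exp\Big(\theta\sup_{y\ge0}\big(F^n_k(y)+\beta(y)-\beta(T)-\Lambda_{a,b}(y-T)\big)\Big).
\]
By Jensen's inequality, removing $\beta$ can only decrease the last expectation. Combining this with \eqref{E:FKG} proves the claim.
\end{proof}

\section{The mean of the stationary problem}\label{S:mean}

\begin{prop}\label{P:mean}
There is a sequence $\ep_k\to0$ such that for all $k\in\N$ and $L>0$,
\[
\limsup_{n\to\infty}\,\p\Big(\sup_{|\zeta|\le L}|m_k(\zeta)-g_k(\zeta)|>Ck^{-3/10}\Big)\le\ep_k.
\]
\end{prop}

Note that neither $C$ nor $\ep_k$ depends on $L$. In the proof, $k$ is large and $n$ is large in terms of $k$ and $L$.

\begin{proof}
Set $\eta=k^{-3/10}$, $\ell=-p^2$, $c=\nu+\zeta$, and $u=\ell+\mathrm iy$ with $y>0$. The vector $\lambda$ is a rescaled GUE spectrum. The corresponding semicircle measure has mass $n$ and support $[-4\nu^2,0]$. Let $\bar S$ be its Stieltjes transform, and consider
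\[
\tilde S(u)=\sum_j\frac{E_j}{u-\lambda_j},\qquad S(u)=\sum_j\frac1{u-\lambda_j},\qquad \bar S(u)=\nu+\frac u{2\nu}-\sqrt{u+\frac{u^2}{4\nu^2}}.
\]

\textbf{Step 1: An integral formula.} Let $\xi$ be the indicator of $\bigcup_j[\lambda_j,\mu_j]$, so that $M_k(\zeta)=\int_{\lambda_k}^\infty\xi$. Let $\bar\xi(x)=\pi^{-1}\arg(c-\bar S(x+\mathrm i0))\in[0,1]$. By \eqref{E:secular} and the exponential representation of functions that preserve the upper half-plane,
\[
1-\frac{\tilde S(u)}c=\exp\int\frac{\xi(x)\,dx}{x-u},\qquad 1-\frac{\bar S(u)}c=\exp\int\frac{\bar\xi(x)\,dx}{x-u}.
\]
Expanding at infinity shows that $\E[\int\xi\mid\lambda]=n/c=\int\bar\xi$. Also, $\int_0^\infty\operatorname{Re}(x-u)^{-1}dy=\frac\pi2\operatorname{sgn}(x-\ell)$. Therefore
\begin{equation}\label{E:D}
\E\Big[\int_\ell^\infty\xi\,\Big|\,\lambda\Big]-\int_\ell^\infty\bar\xi=\frac1\pi\int_0^\infty D(y)\,dy,\qquad D(y)=\E\Big[\log\Big|\frac{c-\tilde S(u)}{c-\bar S(u)}\Big|\ \Big|\ \lambda\Big].
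\end{equation}
The same representations give $|D'(y)|\le\pi/y$, so
\begin{equation}\label{E:smally}
\int_0^\eta|D(y)|\,dy\le\eta\,(|D(\eta)|+\pi).
\end{equation}
As $n\to\infty$ we have $c-\bar S(x+\mathrm i0)\to\zeta+\sqrt{x+\mathrm i0}$. Hence, uniformly for $|\zeta|\le L$,
\begin{equation}\label{E:glimit}
\int_\ell^\infty\bar\xi\ \to\ \zeta^2\mathbf 1(\zeta<0)+\frac1\pi\int_0^{p^2}\arg(\zeta+\mathrm i\sqrt x)\,dx=g_k(\zeta).
\end{equation}
The last equality follows by differentiating in $p$. It remains to bound $D$ on $[\eta,\infty)$.

\textbf{Step 2: Comparing $S$ with $\bar S$.} Let $\omega(y)=\min(|u|^{1/2},\nu)$. There is a universal $c_0>0$ with
\[
|c-\bar S(u)|\ge2c_0\,\omega(y).
\]
For $y\le10\nu^2$ this follows by taking imaginary parts. For larger $y$ it follows from $|\bar S(u)|\le n/y\le\nu/10$.

Let $N(x)$ be the number of $\lambda_j$ above $x$, and let $\bar N(x)$ be the semicircle mass above $x$. G\"otze and Tikhomirov \cite{GT} showed that $|\E N(x)-\bar N(x)|\le C$. Gustavsson's variance asymptotics \cite{Gus} give $\operatorname{Var}N(x)\le C\log(2+|x|)$ uniformly in $n$. Here we use $\operatorname{Var}N\le\E N$ where $\E N$ is bounded, and symmetry for the lower half of the spectrum. Together with the tail bound for extreme eigenvalues in \cite[Theorem 3.1]{DV}, this yields
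\[
\E|N(x)-\bar N(x)|\le C\log(2+|x|),\qquad\int\E|N(x)-\bar N(x)|\,dx\le C\nu^2\log n.
\]
Integration by parts gives $|S(u)-\bar S(u)|\le\omega(y)\delta(y)$, where
\[
\delta(y)=\frac1{\omega(y)}\int\frac{|N(x)-\bar N(x)|}{|u-x|^2}\,dx,\qquad \E\delta(y)\le\frac C{\omega(y)}\min\Big(\frac{\log(p+y)}y,\frac{\nu^2\log n}{y^2}\Big).
\]
The function $\delta$ is decreasing. For large $n$ we have $\E\delta(\eta)\le C\log k/(p\eta)$ and $\E\int_\eta^\infty\delta\le C\log^2k/p$. Consider the event
\begin{equation}\label{E:good}
\delta(\eta)\le c_0,\qquad\int_\eta^\infty\delta(y)\,dy\le\eta,\qquad|\lambda_k-\ell|\le\eta,
\end{equation}
which does not involve $\zeta$. Note that $p\eta\ge k^{1/30}$. By Markov's inequality and the bound on Airy point locations in \cite[Corollary 5.3]{DV}, the probability of \eqref{E:good} tends to $1$ as $n\to\infty$ and then $k\to\infty$. On this event, for $y\ge\eta$,
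\begin{equation}\label{E:SS}
|c-S(u)|\ge c_0\,\omega(y),\qquad\Big|\log\Big|\frac{c-S(u)}{c-\bar S(u)}\Big|\Big|\le C\delta(y).
\end{equation}

\textbf{Step 3: Comparing $\tilde S$ with $S$.} Fix $\lambda$ satisfying \eqref{E:good}, and let $y\ge\eta$. The random variable $Z=(\tilde S(u)-S(u))/(c-S(u))$ has mean zero, and
\[
v(y):=\E|Z|^2=\frac{|\operatorname{Im}S(u)|}{y\,|c-S(u)|^2}\le C\min\Big(\frac1{y\,\omega(y)},\frac n{y^2\omega(y)^2}\Big).
\]
Thus $v\le1$ on $[\eta,\infty)$, and $\int_\eta^\infty v\le C\log k/p\le\eta$.

We claim that $|\E\log|1-Z||\le Cv(y)$. Jensen's inequality gives $\E\log|1-Z|\le v(y)/2$. For the lower bound, let $X=\operatorname{Re}Z$. Then
\[
\log|1-Z|\ge\log|1-X|\ge-X-CX^2-\big|\log|1-X|\big|\,\mathbf 1(|X-1|<1/2).
\]
The variable $X$ is a linear combination of independent centered exponentials, so it is log-concave with mean zero. If its standard deviation is $\varsigma>0$, then its density on $[1/2,3/2]$ is at most $C\varsigma^{-1}e^{-1/(C\varsigma)}\le C\varsigma^2$. Taking expectations proves the claim.

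With \eqref{E:SS}, we get $|D|\le C(\delta+v)$ on $[\eta,\infty)$. So by \eqref{E:smally}, the right hand side of \eqref{E:D} is $O(\eta)$ on the event \eqref{E:good}. Since $|M_k(\zeta)-\int_\ell^\infty\xi|\le|\lambda_k-\ell|\le\eta$, the proposition follows from \eqref{E:glimit}.
\end{proof}

We now return to $\A$. Take a sequence $P=(z,k)$ as in Theorem \ref{T:edge}, let $T=x_P-z$, and define
\begin{equation}\label{E:f}
f_k(y)=\sigma^{-1}\big(F_P(x_P+\sigma^2y)-g(P)\big),\qquad y\ge-T/\sigma^2.
\end{equation}
Recall that $T/\sigma^2\to\infty$. The assumption $z\le k^{5/8}$ gives $\sigma\ge k^{-7/24}/C$, so the error in Proposition \ref{P:mean} is $o(\sigma)$. Write $[x]_L=\max(-L,\min(x,L))$.

\begin{lemma}\label{L:bounds}
For all $v\in\R$, $r>0$ and $L\ge1$:
\begin{enumerate}[label=(\roman*),nosep]
\item $\limsup_k\p(f_k(v)+v^2>r)\le\exp(-\frac43r^{3/2})$.
\item $\limsup_k\p\big(\max_{|y-v|\le2L}(f_k(y)+y^2)<-2L\big)\le C/L$.
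\item $\liminf_k\E\big[\max_{|y|\le2L}(f_k(y)+\beta(y))\big]_L\ge-C/L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{E:shear}, the process $f_k$ is the limit in law as $n\to\infty$, uniformly on compact sets, of
\[
f(y)=\sigma^{-1}\big(F^n_k(T+\sigma^2y)-2z(T+\sigma^2y)-g_k(z)\big).
\]
So it is enough to prove the three bounds for $f$, letting $n\to\infty$ before $k\to\infty$. Set $f^v(y)=f(y)+2vy-v^2\le f(y)+y^2$.

Given $\alpha'<\alpha$, apply Proposition \ref{P:mgf} with $a=z+(\alpha-v)/\sigma$, $b=z+(\alpha'-v)/\sigma$, and with $T+\sigma^2v$ in place of $T$. By Proposition \ref{P:mean} and \eqref{E:taylor}, for $\lambda$ in a set of high probability,
\begin{equation}\label{E:local1}
\E\Big[\exp\Big((\alpha-\alpha')\sup_y\big(f^v(y)-\Lambda_{\alpha,\alpha'}(y-v)\big)\Big)\,\Big|\,\lambda\Big]\le\exp\Big(\frac{\alpha^3-\alpha'^3}3+o(1)\Big).
\end{equation}
In the same way, the definition of $m_k(z-v/\sigma)$ and Brownian scaling give
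\begin{equation}\label{E:local2}
\E[Y\mid\lambda]=o(1),\qquad\text{where }Y=\sup_y\big(f^v(y)+\beta(y-v)\big).
\end{equation}
We condition on such a $\lambda$ from now on. Part (i) follows from \eqref{E:local1} with $\alpha=-\alpha'=\sqrt r$ and Markov's inequality.

Next, use \eqref{E:local1} with $(\alpha,\alpha')=(-1,-2)$ for $y\ge v$, and with $(\alpha,\alpha')=(2,1)$ for $y\le v$. This gives $\E\exp\sup_y(f^v(y)+2|y-v|)\le C$. Hence
\[
Z=\sup_y\big(f^v(y)+\beta(y-v)+|y-v|\big)\qquad\text{satisfies}\qquad\E e^{Z/2}\le C.
\]
Let $Y_L$ be defined like $Y$, but with the supremum restricted to $|y-v|\le2L$. Then $Y\le Z$ and $Y\le\max(Y_L,Z-2L)$. By \eqref{E:local2} we have $\E|Y|\le C$. So outside of an event of probability $C/L$, we have $Y\ge-L$, $Z<L$, and $\beta\le L$ on $[-2L,2L]$. In that case $Y_L\ge-L$, and $f^v(y)\ge-2L$ for some $y$ with $|y-v|\le2L$. This proves (ii). Finally, $Y\le[Y_L]_L+(Z-L)^+$. Taking expectations with $v=0$ proves (iii).
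\end{proof}

\section{Last passage to the top line}\label{S:edge}

\begin{proof}[Proof of Theorem \ref{T:edge}]
We use coordinates in which $\hat P$ is the origin and $(x_P,1)$ is the point $(0,1)$. In these coordinates the landscape is
\[
\cL_k(x,s;y,t)=\sigma^{-1}\cL(x_P+\sigma^2x,\,s_P+\sigma^3s;\,x_P+\sigma^2y,\,s_P+\sigma^3t).
\]
It has the law of $\cL$, so its constant $\fC$ in \eqref{E:shape} is tight in $k$. All paths, lengths and endpoints are written in the new coordinates. In particular, the watermelon starts at a negative time. By \eqref{E:F=A}, we must show that $f_k-\cL_k(0,0;\cdot,1)\to0$ in probability, uniformly on compact sets.

Let $R$ be large, and set $\ep=1/R$ and $K=30R^2$. The assertions in Steps 1 and 2 hold with probability tending to $1$ as $k\to\infty$ and then $R\to\infty$.

\textbf{Step 1: The watermelon moves away.} By Lemma \ref{L:bounds} (i) and (ii), we have $f_k(0)\le\sqrt K$, and there is a $K'$ with $|K'-K|\le2\sqrt K$ and $f_k(-K')\ge-K'^2-2\sqrt K$. Let $\rho$ be a $(-K')$-optimizer, let $r\in(0,1)$, and set $x=\rho_k(r)$. By Lemma \ref{L:sort} (ii) and \eqref{E:shape},
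\[
K'^2+3\sqrt K\ge\frac{K'^2+2xK'}{1-r}-2\fC\log^2(2+|x|+K').
\]
Rearranging gives $2xK'\le-rK'^2+3\sqrt K+2\fC\log^2(2+|x|+K')$. When $K$ is large compared with $\fC$, this forces $x\le1-rK/3$. In particular, $\rho_k\le-9R$ on $[\ep,1]$.

Call a path \textbf{remote} if it stays in $(-\infty,-9R]$ during $[\ep,1]$. By Lemma \ref{L:sort} (i), there are a $k$-watermelon and a $(k-1)$-watermelon whose paths are all remote. Moreover, for every $y$ there is a $y$-optimizer whose first $k-1$ paths are remote.

\textbf{Step 2: An initial condition at time $\ep$.} For $|x|\le R$, consider $k$ disjoint paths from the starting point of the watermelon, where the first $k-1$ are remote and end at the endpoint of the watermelon, and the last ends at $(x,\ep)$. Let $U(x)$ be the supremum of their total length. Let $U_0$ be the corresponding supremum when all $k$ paths are remote and end at the endpoint of the watermelon. Set
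\[
h(x)=U(x)-U_0-g(P)/\sigma,\qquad \tilde f(y)=\sup_{|x|\le R}\big(h(x)+\cL_k(x,\ep;y,1)\big).
\]
We claim that
\begin{equation}\label{E:rep}
\tilde f(y)\le f_k(y)\le\max\big(\tilde f(y),-R^2/2\big)\qquad\text{for all }|y|\le\sqrt R.
\end{equation}
By Step 1, $U_0$ is the length of the watermelon. By \eqref{E:shape}, geodesics between points of $[-R,R]\times[\ep,1]$ stay to the right of $-2R$, so they avoid all remote paths. Concatenation gives the first inequality.

For the second, take a $y$-optimizer whose first $k-1$ paths are remote. If its last path is in $[-R,R]$ at time $\ep$, then $f_k(y)\le\tilde f(y)$. Otherwise the last path visits $(\pm R,r)$ for some $r\in(\ep,1)$. Replace its remaining part by a geodesic to $(\pm R,1)$. By \eqref{E:shape}, this increases the total length by at least $R^2/2$. Since $f_k(\pm R)\le0$ by Lemma \ref{L:bounds} (i), we get $f_k(y)\le-R^2/2$. This proves \eqref{E:rep}.

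Now let $R=R_k\to\infty$ slowly enough that all of the above holds with high probability. The function $h$ is determined by $\cL_k$ before time $\ep$ and by $\cL_k$ on $(-\infty,-9R]\times[\ep,1]$. By independence of increments and Lemma \ref{L:decouple}, it is independent of $\cL_k$ on $[-R,\infty)\times[\ep,1]$, up to an error of $o(1)$ in total variation.

\textbf{Step 3: The initial condition is a narrow wedge.} Fix $y\in\R$ and $\delta>0$. We claim that with high probability,
\begin{equation}\label{E:hbound}
h(x)\le\frac{(x-y)^2}{1-\ep}-y^2+\delta\qquad\text{for all }|x|\le R.
\end{equation}
Suppose that this fails with probability at least $q>0$ along a subsequence. When it fails, choose an offending $x$ as a function of $h$. By \eqref{E:rep},
\[
f_k(y)+y^2>\delta+\cL_k(x,\ep;y,1)+\frac{(x-y)^2}{1-\ep}.
\]
By the independence in Step 2 and Lemma \ref{L:bounds} (i), we get
\[
q\,\p(\chi>r-\delta)\le\exp\big(-\tfrac43r^{3/2}\big)\qquad\text{for all }r>0.
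\]
For large $r$ this contradicts \eqref{E:TWtail}, which proves the claim.

We can therefore let $A=A_k\to\infty$ so slowly that $\ep A^2\to0$, and that \eqref{E:hbound} holds with high probability for $y\in\{0,\pm A\}$ and $\delta=1/A$. Define
\[
d_k=\sup\{h(x):|x|\le A^{-1/2}\}.
\]
The case $y=0$ gives $d_k\le3/A$. Fix $L>0$, and suppose that $|x|>A^{-1/2}$ and $|y|\le L$. Using \eqref{E:hbound} at the point $A\operatorname{sgn}x$, together with \eqref{E:shape}, we get that with high probability, for all such $x$ and $y$,
\[
h(x)+\cL_k(x,\ep;y,1)\le-2|x|(A-L)+1+\fC\log^2(2+|x|+L)\le-\sqrt A.
\]
For $|x|\le A^{-1/2}$ we use the continuity of $\cL_k$. Altogether, \eqref{E:rep} becomes
\begin{equation}\label{E:wedge}
d_k+\cL_k(0,0;y,1)-o(1)\le f_k(y)\le\max\big(d_k+\cL_k(0,0;y,1)+o(1),\,-\sqrt A\big),
\end{equation}
with high probability, uniformly for $y$ in any fixed compact set.

\textbf{Step 4: The height of the wedge.} It remains to show that $d_k\to0$ in probability. We already know that $d_k\le o(1)$. Suppose that $\p(d_k<-\delta)\ge q>0$ along a subsequence, for some $\delta>0$. Let $Y^*_L=\max_{|y|\le2L}(\cL(0,0;y,1)+\beta(y))$. By \eqref{E:wedge} and Lemma \ref{L:bounds} (iii),
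\[
-C/L\le\E[Y_L^*]_L-\delta\big(q-\p(|Y^*_L|>L-\delta)\big).
\]
Let $L\to\infty$. By \eqref{E:BR} and dominated convergence, $\E[Y^*_L]_L\to0$. We obtain $0\le-\delta q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:TW}]
By \eqref{E:gder}, the function $-g_k'/2$ decreases from $\infty$ to $0$, and it is at most $k/(2z^2)$ for $z>0$. So the minimizer $z$ solves $-g_k'(z)/2=T$, and it satisfies $z\le k^{5/8}$. For $P=(z,k)$ we have $x_P=z+T$. By \eqref{E:shear}, the variable $\A[(0,k)\to(T,1)]-\Phi_k(T)$ has the law of $F_P(x_P)-g(P)$. Since $\cL(\hat P;x_P,1)$ has the law of $\sigma\chi$, the convergence follows from Theorem \ref{T:edge}.

For fixed $T$, substitute $z=r\sqrt{k/(2T)}$ in \eqref{E:gsym}. For $r$ near $1$,
\[
g_k(z)+2zT=\sqrt{2kT}\,\Big(r+\frac1r-\frac\kappa{5r^3}+\frac{3\kappa^2}{35r^5}+O(\kappa^3)\Big).
\]
The minimum is attained at $r=1-3\kappa/10+O(\kappa^2)$. This gives \eqref{E:expansion} and $\sigma^3\sim k/z^3$.
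\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sheet}]
By \eqref{E:gsym}, for $P=(z,k)$ we have $\hat P=(-g_k'(-z)/2,\ g_k''(-z)/2)$. For $z=-\sqrt{k/(2x)}$ this converges to $(x,0)$. Now use Theorem \ref{T:edge} and the continuity of $\cL$.
\end{proof}

\section{The shape of geodesic watermelons}\label{S:cycloid}

\begin{proof}[Proof of Theorem \ref{T:cycloid}]
Write $F=F_{(0,k)}$. By homogeneity, $\Phi_k(\tau p)=p^2\Phi(\tau)$ for a smooth function $\Phi$ on $(0,\infty)$ that does not depend on $k$. By Corollary \ref{C:TW}, $F(\tau p)/p^2\to\Phi(\tau)$ in probability. If $\tau=(1-\phi\cot\phi)/\pi$, then $\Phi'(\tau)=2\cot\phi$ by \eqref{E:gder}. A direct computation now shows that the line
\[
\ell_\tau(r)=\tau+(1-r)\Phi'(\tau)/2
\]
is tangent to the strictly concave function $w$ at $r=1-(\phi-\sin\phi\cos\phi)/\pi$. All statements below hold with high probability.

For the upper bound, let $y=\tau p<y'=\tau'p$. By uniqueness and Lemma \ref{L:sort} (i), the path $\rho_k$ is weakly to the left of the last path of a $y$-optimizer. So by Lemma \ref{L:sort} (ii) and \eqref{E:shape}, uniformly in $r$,
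\[
\frac{\rho_k(r)}p\le\frac{\tau+\tau'}2+\frac{1-r}2\cdot\frac{\Phi(\tau')-\Phi(\tau)}{\tau'-\tau}+o(1).
\]
Letting $\tau'\downarrow\tau$ gives $\rho_k/p\le\ell_\tau+o(1)$. The function $w$ is a uniform limit of minima of finitely many tangent lines, so $\rho_k/p\le w+o(1)$.

For the lower bound, fix $\tau>0$ and $\delta\in(0,1)$. Let $x=(1-\delta)\ell_\tau(0)p>0$, and let $\gamma$ be a geodesic from $(x,0)$ to $(y,1)$. Suppose that $\rho_k$ does not meet $\gamma$. By Lemma \ref{L:sort} (i), some $y'$-optimizer $\rho'$ then has its first $k-1$ paths strictly to the left of $\gamma$. Replacing $\rho'_k$ by $\rho'_k\wedge\gamma$ and using \eqref{E:minmax} gives $F(y')-F(y)\le\cL(x;y')-\cL(x;y)$. Thus
\[
\frac{\Phi(\tau')-\Phi(\tau)}{\tau'-\tau}\le2(1-\delta)\ell_\tau(0)-\tau-\tau'+o(1).
\]
This is false when $\tau'$ is close to $\tau$, because $\Phi'(\tau)=2\ell_\tau(0)-2\tau$. Hence $\rho_k$ meets $\gamma$.

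The path $\gamma/p$ is within $O(\delta)$ of $\ell_\tau$. By the upper bound and strict concavity, the meeting point must be close to the point of tangency when $\delta$ is small. So the graph of $\rho_k/p$ passes within $o(1)$ of each point in any finite subset of the graph of $w$. Finally, by \eqref{E:minmax} and uniqueness of the watermelon, $\rho_k$ lies weakly to the right of any geodesic joining two of its points. Such geodesics are within $o(p)$ of straight segments. This gives $\rho_k/p\ge w-o(1)$.
\end{proof}

\section{Last passage between points in the bulk}\label{S:bulk}

We will bound $\A[P\to Q]$ from both sides using the functions $F$ and $G$ in \eqref{E:FG}. The bounds are sharp when a geodesic from time $0$ to time $1$ passes very close to $\hat P$ and $\hat Q$. We force this to happen by rewarding paths that pass through two small intervals, and we show that the reward does not change $\A[P\to Q]$.

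Fix times $0<r_-<r_+<1$, and let $V=(V_-,V_+)$ be a pair of nonnegative continuous functions with compact support. Add $V_-(\gamma(r_-))+V_+(\gamma(r_+))$ to the length of each path $\gamma$, omitting terms for times outside of its domain. Define $\cL^V$, $\A^V$, $F^V$ and $G^V$ from these lengths as in \eqref{E:coupling} and \eqref{E:FG}. In this section paths are allowed to touch at the two times $r_\pm$. By metric composition this does not affect the values when $V=0$. Together with \eqref{E:shape}, it ensures that optimizers exist for every $V$. Sorting works as before.

We say that a point $(z,k)$ is \textbf{$V$-screened} by $(x,y)$ if
\begin{equation}\label{E:screen}
\cL^V(0^j,x;z^j,y)=\cL^V(0^j;z^j)+\cL^V(x;y)\qquad\text{for all }j<k.
\end{equation}
In this case an optimizer for the left hand side consists of a $j$-watermelon and a geodesic to its right.

\begin{lemma}\label{L:sandwich}
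Let $P=(z,k)$ and $Q=(z',k')$ with $z<z'$ and $k>k'$. The following statements hold almost surely.
\begin{enumerate}[label=(\roman*),nosep]
\item For $y\ge z'$, we have $\A^V[P\to Q]\le F^V_P(y)-F^V_Q(y)$.
\item Let $0\le x<x'$ and $z'\le y<y'$. Suppose that
\[
(F^V_P-F^V_Q)(y)>(F^V_P-F^V_Q)(y')\quad\text{and}\quad(G^V_Q-G^V_P)(x)>(G^V_Q-G^V_P)(x').
\]
Then $\A^V[P\to Q]\ge F^V_P(y)+G^V_Q(x)-\cL^V(x;y)$.
\item For $i=1,2$, let $x_i\ge0$ and $y_i\ge z'+1$. Suppose that for both $i$ and both $M\in\{P,Q\}$,
\begin{equation}\label{E:slope}
F^V_M(y_i)-F^V_M(y_i-1)<\cL^V(x_i;y_i)-\cL^V(x_i;y_i-1).
\end{equation}
Then there is a maximizing path for $\A^V[P\to Q]$ all of whose points are $V$-screened by both pairs $(x_i,y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Brownian model, add the function $V_\pm(\cdot-r_\pm\nu/2)$ to every line with index above $(1-r_\pm)n$. For large $n$, this changes the weight of a path exactly by the rewards at its two crossing locations. Since $V$ is bounded and Brownian last passage values decay parabolically, uniformly in $n$ \cite[Proposition 4.3]{DV}, the crossing locations of optimizers are tight. By metric composition, the multi-path values of the modified model converge to those of $\cL^V$, uniformly on compact sets. We may assume that the convergence is almost sure.

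The hypotheses of the lemma are open conditions. The conclusions are closed conditions, where in (iii) we pass to a subsequence along which the jump times converge. So it suffices to prove the lemma for the melon $W$ of the modified model. By \eqref{E:iso} and the isometry, $F_M(y)$, $G_M(x)$ and $\cL(x;y)$ then become the last passage values in $W$ from $M$ to $(y,1)$, from $(x,n)$ to $M$, and from $(x,n)$ to $(y,1)$. We drop the superscripts. We draw paths as connected curves with line $1$ on top, and use that two paths that meet can exchange their tails.

Part (i) is concatenation. For (ii), let $\Gamma$ be a maximizing path from $P$ to $(y,1)$. If $Q$ were on or above $\Gamma$, then any path from $Q$ to $(y',1)$ would meet $\Gamma$. This would give $F_P(y)+F_Q(y')\le F_P(y')+F_Q(y)$, contrary to the hypothesis. So $Q$ is below $\Gamma$. In the same way, $P$ is below a maximizing path $\Gamma'$ from $(x,n)$ to $Q$. Hence $\Gamma$ and $\Gamma'$ meet, and $F_P(y)+G_Q(x)\le W[P\to Q]+\cL(x;y)$.

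For (iii), let $\Gamma_i$ be a maximizing path from $(x_i,n)$ to $(y_i,1)$. If $M$ were on or below $\Gamma_i$, then any path from $M$ to $(y_i-1,1)$ would meet $\Gamma_i$, contradicting \eqref{E:slope}. So $P$ and $Q$ are above both $\Gamma_i$. The highest maximizing path from $P$ to $Q$ then stays on or above both $\Gamma_i$. If $(z'',k'')$ is one of its points, then $\Gamma_i$ avoids the top $k''-1$ lines before time $z''$. For $j<k''$, the top $j$ lines up to time $z''$ and the path $\Gamma_i$ are therefore disjoint. This gives \eqref{E:screen}.
\end{proof}

\begin{lemma}\label{L:unchanged}
Suppose that for $i=1,2$, a path $\gamma_i$ is the unique geodesic from $(x_i,0)$ to $(y_i,1)$ for both $\cL$ and $\cL^V$. Suppose also that $\gamma_1(r_+)$ is to the left of the support of $V_+$, and that $\gamma_2(r_-)$ is to the left of the support of $V_-$. If $(z,k)$ is $0$-screened by both pairs $(x_i,y_i)$, or $V$-screened by both pairs, then $\A_j^V(z)=\A_j(z)$ for all $j\le k$.
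\end{lemma}

\begin{proof}
Paths that stay weakly to the left of both $\gamma_i$ collect no reward. We show by induction on $j\le k$ that $\cL^V(0^j;z^j)=\cL(0^j;z^j)$. By screening and sorting, one of the two models has a $(j-1)$-watermelon $\rho$ to $z$ such that both tuples $(\rho,\gamma_i)$ are disjoint. By the inductive hypothesis, $\rho$ is a watermelon in both models. So the tuples $(\rho,\gamma_i)$ are optimizers in both models. In either model, sort a $j$-watermelon with $(\rho,\gamma_1)$ and then with $(\rho,\gamma_2)$, keeping the minimum each time. The result is a $j$-watermelon that collects no reward. Hence the two optimal values agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:bulk}]
We measure spatial coordinates in the landscape relative to $N$, so that $\hat P\to(a,s)$ and $\hat Q\to(b,t)$. In these coordinates the law of the landscape does not depend on $N$, while the endpoints of all the relevant watermelons tend to $-\infty$.

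\textbf{Step 1: The effect of the reward.} Fix $V$, with $r_-<s<t<r_+$. We claim that for $M\in\{P,Q\}$ and fixed $x,y\in\R$,
\begin{equation}\label{E:FV}
F^V_M(y)=g(M)+\cL^V(\hat M;y,1)+o(1),\qquad G^V_M(x)=-g(M)+\cL^V(x,0;\hat M)+o(1)
\end{equation}
in probability, and that with high probability
\begin{equation}\label{E:same}
\A^V[P\to Q]=\A[P\to Q].
\end{equation}

For a large number $K$, consider the lines
\[
\ell_1(r)=K\Big(\frac{t+r_+}2-r\Big),\qquad\ell_2(r)=K\Big(r-\frac{s+r_-}2\Big),
\]
and let $x_i=\ell_i(0)$ and $y_i=\ell_i(1)$. The following assertions hold with probability tending to $1$ as $N\to\infty$ and then $K\to\infty$. By \eqref{E:shape}, geodesics from $(x_i,0)$ to $(y_i,1)$ for $\cL$ and for $\cL^V$ stay within $\sqrt K$ of $\ell_i$. Hence they collect no reward, and the assumptions on $\gamma_1,\gamma_2$ in Lemma \ref{L:unchanged} hold. By Theorem \ref{T:edge} and \eqref{E:shape}, when $V=0$ the right hand side of \eqref{E:slope} exceeds the left hand side by
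\begin{equation}\label{E:margin}
\frac{2(\ell_i(s_M)-x_M)}{1-s_M}+O(\sqrt K).
\end{equation}
This is positive, since $\ell_i(s_M)$ is of order $K$. So Lemma \ref{L:sandwich} (iii) applies with $V=0$. By Lemma \ref{L:unchanged}, the resulting path has the same weight in $\A$ and $\A^V$. Thus $\A[P\to Q]\le\A^V[P\to Q]$. Moreover, $P$ and $Q$ are $0$-screened by both pairs.

We now prove the first part of \eqref{E:FV} for $M=(z,k)$. Take $K$ large enough that $y\le y_2$. By Lemma \ref{L:unchanged}, the reward does not change the length of the $k$-watermelon to $z$. As in the proof of that lemma, there is a $(k-1)$-watermelon $\rho$ to the left of both $\gamma_i$ such that $(\rho,\gamma_2)$ is an optimizer in both models. By Step 1 in the proof of Theorem \ref{T:edge} and sorting, we may assume that its paths are remote. Sort a $y$-optimizer for $\cL^V$ with $(\rho,\gamma_2)$. We get a $y$-optimizer for $\cL^V$ whose first $k-1$ paths are remote and collect no reward, and whose last path collects nothing from $V_-$.

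The argument for \eqref{E:rep} therefore applies to $F^V_M(y)$ with the same function $h$. The only changes are that $\cL_k(x,\ep;\cdot,1)$ is replaced by its version with the reward $V_+$, and $-R^2/2$ by $-R^2/2+O(1)$. The rewarded version is continuous and differs from $\cL_k$ by a bounded amount. So \eqref{E:wedge} holds for it as well, with the same $d_k\to0$. This is the first part of \eqref{E:FV}.

The second part follows by time reversal. In the original coordinates, the map $(x,r)\mapsto(x-z,1-r)$ takes watermelons to $z$ to watermelons to $-z$. It turns $G^V_M(x)-\A^V_k(z)$ into the value $F^V_{(-z,k)}(x-z)$ for the reversed landscape. By \eqref{E:gsym}, it takes $\hat M$ to the point attached to $(-z,k)$. Finally, by \cite[Corollary 5.3]{DV} and \eqref{E:gsym},
\[
\A_k^V(z)+g_k(-z)=\A_k(z)+g_k(-z)=-g_k(z)+o(1).
\]

Given \eqref{E:FV}, the computation \eqref{E:margin} also verifies \eqref{E:slope} for $V$. Lemmas \ref{L:sandwich} (iii) and \ref{L:unchanged} then give $\A^V[P\to Q]\le\A[P\to Q]$, which completes the proof of \eqref{E:same}.

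\textbf{Step 2: Choosing the reward.} Let $\delta$ be small and let $A$ and $H$ be large. Set
\[
r_-=s-\delta^2,\quad r_+=t+\delta^2,\quad I_-=[a-\delta,a],\quad I_+=[b-\delta,b],\quad V_\pm=H\,\big(1-\operatorname{dist}(\cdot,I_\pm)\big)^+ .
\]
We let $N\to\infty$, then $H\to\infty$, then $A\to\infty$, and finally $\delta\to0$. We write $X\approx Y$ if $X-Y\to0$ in probability in this iterated limit.

As $H\to\infty$, geodesics for $\cL^V$ are forced through $I_\pm$ at the times $r_\pm$. As $A\to\infty$, by \eqref{E:shape}, those that start at $(-A,0)$ or end at $(-A,1)$ pass within $o(1)$ of the left endpoint of the adjacent interval. For $A$ in place of $-A$ they pass within $o(1)$ of the right endpoint. Thus in the combinations below, the rewards and the contributions from the time intervals $[0,r_-]$ and $[r_+,1]$ cancel.

Let $X=g(P)-g(Q)+\cL(a,s;b,t)$. By \eqref{E:FV} and the continuity of $\cL$,
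\begin{align*}
(F^V_P-F^V_Q)(A)&\approx g(P)-g(Q)+\cL(a,s;b,r_+)-\cL(b,t;b,r_+)\approx X,\\
(F^V_P-F^V_Q)(-A)&\approx g(P)-g(Q)+\cL(a,s;b-\delta,r_+)-\cL(b,t;b-\delta,r_+)\approx X+1.
\end{align*}
Here we used that $\cL(b,t;b-\delta,t+\delta^2)\to-1$ in probability. In the same way, $(G^V_Q-G^V_P)(A)\approx X$ and $(G^V_Q-G^V_P)(-A)\approx X+1$. So with probability tending to $1$, the hypotheses of Lemma \ref{L:sandwich} (ii) hold with $x=y=-A$ and $x'=y'=A$. The resulting lower bound on $\A^V[P\to Q]$ is
\begin{multline*}
F^V_P(-A)+G^V_Q(-A)-\cL^V(-A;-A)\\
\approx g(P)-g(Q)+\cL(a,s;b-\delta,r_+)+\cL(a-\delta,r_-;b,t)-\cL(a-\delta,r_-;b-\delta,r_+)\approx X.
\end{multline*}
Lemma \ref{L:sandwich} (i) with $y=A$ gives the matching upper bound. By \eqref{E:same}, we conclude that $\A[P\to Q]\approx X$. Neither side depends on $H$, $A$ or $\delta$, so $\A[P\to Q]-X\to0$ in probability as $N\to\infty$.
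\end{proof}

\end{document}
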